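\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tS}{\tilde{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{center}
\bf\Large On septic and octic surfaces having only nodes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We work over $\CC$. Let $S\subset\PP^3$ be a surface of degree $s$ whose singular points are all nodes, and let $\pi:\tS\to S$ be its minimal resolution. Call a set $w$ of nodes \emph{even} if the sum of the exceptional curves over $w$ is divisible by $2$ in $\Pic(\tS)$.

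The possible sizes of a nonempty even set are known when $s\le6$. For sextics, Jaffe \cite{J} reduced the list to $24,32,40,56,64$, on the way to his theorem with Ruberman \cite{JR} that there are at most $65$ nodes. Catanese and Tonoli \cite{CT} showed that the exact list is $24,32,40,56$.

For $s=7$ the size is a multiple of $4$, and for $s=8$ it is a multiple of $8$ (\cite{C} 2.11). Endra\ss\ \cite{E} proved that the smallest sizes are $36$ and $48$ respectively, and that the next candidates, $40$ and $56$, do not occur. Upper bounds come from the total number of nodes, which is at most $104$ on a septic \cite{V} and at most $174$ on an octic \cite{M}. The classification for septics is raised as a problem in the introduction of \cite{C+}; see also \cite{K}. We carry it out. We also find the largest size for octics, and decide all sizes but one.

\begin{theorem}\label{main}
\begin{itemize}
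\item[(a)] The sizes of the nonempty even sets of nodes on septic surfaces are exactly
\[36,\ 48,\ 52,\ 56,\ 60,\ 64,\ 68,\ 72,\ 76,\ 80,\ 84.\]
\item[(b)] The largest size of an even set of nodes on an octic surface is $160$. Every multiple of $8$ from $48$ to $160$ occurs, except $56$ and possibly $152$.
\end{itemize}
\end{theorem}

In (b), the sizes up to $128$ were already obtained from Barth's construction \cite{Ba}; they are listed in (\cite{E} \S6). We add $136$, $144$ and $160$, and exclude $168$. We have not been able to decide $152$.

Jaffe \cite{J} asked when $H^1(\cO_S(D))$ vanishes, for a Weil divisor $D\sim_{\mathbb Q}rH$ with $H$ a plane section. For $r=0$, large even sets give counterexamples to vanishing in degrees $4$, $6$ and $8$. The upper bound in (a) holds because there are no counterexamples among nodal septics.

\begin{theorem}\label{vanishing}
If $s=7$, then $H^1(\cO_S(D))=0$ for every Weil divisor $D\sim_{\mathbb Q}0$ on $S$.
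\end{theorem}

No computer calculation is used.

\section{Basic tools and notation}

Let $F$ be the equation of $S$. The even sets form a binary code $C$ under symmetric difference. We call them \emph{words}, and call the size $|w|$ the \emph{weight}.

The group $\Pic(\tS)$ has no torsion (\cite{J} 2.1). So for $w\in C$ there is a unique class $D_w$ whose double is the sum of the exceptional curves over $w$. Put $\cF_w=\pi_*\cO_{\tS}(-D_w)$. This is a reflexive sheaf of rank one, and it fails to be locally free exactly on $w$. Twice any Weil divisor on $S$ is Cartier, so the $\cF_w$ are precisely the sheaves $\cO_S(D)$ with $D\sim_{\mathbb Q}0$. Riemann--Roch and duality give
\begin{equation}\label{RR}
\begin{aligned}
\chi(\cF_w(t))&=1+\binom{s-1}{3}+\frac{st(t-s+4)}2-\frac{|w|}4,\\
h^2(\cF_w(t))&=h^0(\cF_w(s-4-t)).
\end{aligned}
\end{equation}

The $\cF_w$ are the eigensheaves of an irreducible normal abelian cover of $S$. Hence the product of nonzero sections of $\cF_u(t)$ and $\cF_v(t')$ is a nonzero section of $\cF_{u+v}(t+t')$. A rational section whose square is regular is itself regular. For $t<s$ we identify sections of $\cO_S(t)$ with forms of degree $t$.

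A nonempty set of nodes is even if and only if it is the branch locus of a normal double cover of $S$. For $w\ne0$, let $X_w$ be the minimal resolution of this cover, and put
\[q=h^1(\cF_w)=h^1(\cO_{X_w}),\qquad p=h^2(\cF_w),\qquad N_w=\{u\in C:u\subset w\}.\]
By a lemma of Beauville (\cite{B} Lemma 2; also \cite{B2} \S3), the $2$-torsion subgroup of $\Pic(X_w)$ is isomorphic to $N_w/\langle w\rangle$. Therefore
\begin{equation}\label{Beau}
\dim N_w\ge2q+1.
\end{equation}

\begin{lemma}\label{quadratic}
The function $c(u)=|u|/4 \bmod 2$ is a quadratic form on $C$.
\end{lemma}

\begin{proof}
Remove small open neighborhoods of the nodes from $S$. What remains is a compact $4$-manifold, with one boundary component $\mathbb{RP}^3$ for each node. A word $u$ defines a class $\xi_u$ in its first cohomology mod $2$, which is nonzero on just those boundary components that belong to $u$. The value of $\xi_u\xi_v\xi_w$ on the whole boundary is zero, so $|u\cap v\cap w|$ is even for any three words. Hence $|u\cap v|/2\bmod2$ is bilinear. This is $c(u+v)-c(u)-c(v)$.
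\end{proof}

We recall a standard fact. Suppose that the polar form of a quadratic form $c$ on $\FF_2^k$ has rank $2r$. Then for $l$ linear, $\sum_x(-1)^{c(x)+l(x)}$ is $0$ or $\pm2^{k-r}$, and it is never $0$ if $2r=k$.

\section{A construction valid for any odd degree $s\ge7$}

The determinant of a general symmetric matrix of forms, with odd diagonal degrees $d_i$ and odd total degree $s=\sum d_i$, defines a surface with an even set of $(s^3-\sum d_i^3)/6$ nodes and no other singularities \cite{Ba,C}. The degrees $(1,1,5)$, $(1,3,3)$ and $(1,1,1,1,3)$ give the sizes $36$, $48$ and $52$.

For the other sizes in (\ref{main})(a) we use quadratic forms on vector bundles, as in \cite{Ba,CC}. Our bundle of quadratic forms is not globally generated, so transversality needs an argument.

\begin{prop}\label{construction}
Let $s\ge7$ be odd and $0\le b\le s$. There is a surface of degree $s$ whose singularities form an even set of $\binom{s+1}3+4b$ nodes.
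\end{prop}

\begin{proof}
Let $V=\CC^4$, $U=\CC^b$, $W=\CC^{s-b}$, and $\cE=(T_{\PP^3}(-1)\otimes U)\oplus(\cO\otimes W)$. The fiber at $x$ is $\cE_x=((V/x)\otimes U)\oplus W$. Choose general elements
\[A_1\in\Lambda^3V^*\otimes\Lambda^2U^*,\quad A_2\in\Lambda^2V^*\otimes U^*\otimes W^*,\quad A_3\in V^*\otimes\Sym^2W^*,\]
and define a symmetric map $\varphi:\cE\to\cE^*(1)$ by
\begin{gather*}
\varphi_x(t\otimes u,t'\otimes u')=A_1(x\wedge t\wedge t',u\wedge u'),\\
\varphi_x(t\otimes u,z)=A_2(x\wedge t,u,z),\qquad \varphi_x(z,z')=A_3(x,zz').
\end{gather*}
As the $A_i$ vary, $\varphi_x$ fills out a linear space $\cL_x$ of quadratic forms. It is spanned by the $2\times2$ minors on $(V/x)\otimes U$ and the monomials that involve a coordinate of $W$. The common zeros of $\cL_x$ are the vectors $t\otimes u$. Call the nonzero ones \emph{decomposable}.

First, no $\ker\varphi_x$ contains a decomposable vector. Indeed, $t\otimes u\in\ker\varphi_x$ imposes $2(b-1)+(s-b)$ independent linear conditions on $A_1,A_2$. These depend only on the line $x\wedge t$ and the point $[u]$, which move in $b+3$ parameters, and $s+b-2>b+3$.

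Next let $K\subset\cE_x$ be a subspace without decomposable vectors. We claim that the restriction $\cL_x\to\Sym^2K^*$ is onto if $\dim K\le2$, and has rank at least $5$ if $\dim K\ge3$. This is clear if $\dim K=1$.

Suppose that $\dim K=2$ and the map is not onto. Its image is a pencil without base points, so there are independent $k,k'\in K$ on which every form of $\cL_x$ takes equal values. If either had a nonzero $W$-component, we would get $k'=\pm k$. So $k$ and $k'$ are $3\times b$ matrices of rank at least $2$ with the same $2\times2$ minors. They then have the same row space and the same column space. In rank $3$ this forces $k'=\pm k$. In rank $2$, $K$ is a pencil of $2\times2$ matrices, and so contains a decomposable vector. Both are impossible.

If $\dim K=3$ and the rank is at most $4$, then the annihilator of $\cL_x$ in $\Sym^2K$ contains a pencil, and hence a nonzero tensor of rank at most $2$. This contradicts the previous case. For larger $K$, restrict to a subspace. The claim follows.

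Now consider the forms in $\cL_x$ whose kernel $K$ has no decomposable vector. At such a form, the tangent space to the locus of constant rank lies in the kernel of $\cL_x\to\Sym^2K^*$. So those of corank at least $3$ have codimension at least $5$, and at the others $\cL_x$ is transverse to the rank strata. By generic smoothness, $\varphi$ has corank at most $2$ everywhere and is transverse to the rank strata. Thus $\det\varphi$ defines a surface $S$ of degree $s$, which is smooth where the corank is $1$ and has a node where it is $2$.

The cokernel $\cN$ of $\varphi$ is reflexive of rank one on $S$, and is not locally free at any node. By symmetry, $\cN\cong\mathcal{H}om(\cN,\cO_S(s+1))$. So the set $w$ of all nodes is even, and $\cN=\cF_w(\frac{s+1}2)$. We have $\chi(\cN(-1))=\chi(\cE^*)-\chi(\cE(-1))=s-b$. On the other hand, (\ref{RR}) gives $\chi(\cN(-1))=s+\frac14\binom{s+1}3-\frac14|w|$.
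\end{proof}

\section{Words of weight $<48$ on a septic}

{\bf In this section and the next two, $s=7$.} Formula (\ref{RR}) reads
\begin{equation}\label{RR7}
\chi(\cF_w(2))=14-\frac{|w|}4,\qquad p=h^0(\cF_w(3)),\qquad q=p+\frac{|w|-84}4\qquad(w\ne0).
\end{equation}
By (\cite{E} 1.10), a nonzero word $v$ has weight $36$ if and only if it is cut out by a quadric, that is, $h^0(\cF_v(1))\ne0$. For the other words we study the system of contact quartics, as Endra\ss\ does.

\begin{lemma}\label{gram}
Let $u\in C$ have weight different from $0$ and $36$.
\begin{itemize}
\item[(a)] Let $\sigma_1,\sigma_2\in H^0(\cF_u(2))$ be independent, and let $g_{ij}$ be the quartic form $\sigma_i\sigma_j$. Then $g_{11}g_{22}-g_{12}^2=\ell F$ for a nonzero linear form $\ell$.
\item[(b)] We have $h^0(\cF_u(2))\le2$ and $|u|\ge48$.
\end{itemize}
\end{lemma}

\begin{proof}
Take two or more independent sections $\sigma_i$, and form the matrix $g=(g_{ij})$. Its $2\times2$ minors are divisible by $F$. They are not all zero. Otherwise $g_{ij}=hp_ip_j$ for some forms $h$ and $p_i$, where $\deg p_i>0$ by independence. Then $\sigma_1/p_1$ has the regular square $h$, so $h^0(\cF_u(1))\ne0$, which is false. This proves (a).

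Suppose that there are three independent sections. Then $\adj(g)=F\Lambda$, with $\Lambda$ a nonzero symmetric matrix of linear forms. Since $(\det g)^2=F^3\det\Lambda$, the form $\det g$ is divisible by $F^2$. Its degree is $12$, so it is zero, and $\Lambda$ has rank one. A symmetric matrix of linear forms of rank one is a linear form times a constant matrix. Now $g\Lambda=0$ gives a linear relation among the $\sigma_i$, a contradiction.

Finally $h^2(\cF_u(2))=h^0(\cF_u(1))=0$, so $14-|u|/4\le2$.
\end{proof}

\section{Properties of words of weight 36 on a septic}

For each word $v$ of weight $36$, fix a nonzero $\sigma_v\in H^0(\cF_v(1))$, and let $Q_v$ be the quadratic form $\sigma_v^2$. It is not a square, since $\cF_v$ is nontrivial. Similarly, $Q_v$ and $Q_{v'}$ are not proportional if $v\ne v'$.

\begin{prop}\label{pairs}
If $v,v'$ are distinct words of weight $36$, then $|v+v'|\ge48$, and the forms $Q_v,Q_{v'}$ are coprime.
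\end{prop}

\begin{proof}
If the forms have a common linear factor $\ell$, then $\sigma_v\sigma_{v'}/\ell$ is a section of $\cF_{v+v'}(1)$. So by (\ref{gram}) it suffices to show that $v''=v+v'$ cannot have weight $36$.

Suppose that it does. Then $\sigma_v\sigma_{v'}\sigma_{v''}$ is a cubic form. Its square equals $Q_vQ_{v'}Q_{v''}$ identically, because $6<7$. Hence the three quadrics are $\ell_2\ell_3$, $\ell_1\ell_3$, $\ell_1\ell_2$, for three distinct planes $\ell_i=0$. The divisors cut on $S$ by these planes are congruent mod $2$ and have odd degree. So the planes contain a common line $L$, and each cuts $L$ plus twice a cubic.

Let $L$ be $x=y=0$, and write $F\equiv xa+yb$ mod $(x,y)^2$, where $a,b$ are binary sextics on $L$. Then $\lambda a+\mu b$ is a square for three distinct values of $(\lambda:\mu)$. A common zero of $a$ and $b$ would therefore be a double zero of both, and would be a singular point of $S$ other than a node. So $a$ and $b$ are coprime.

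We obtain pairwise coprime binary cubics with $g_3^2=g_1^2-g_2^2$. The factors $g_1\pm g_2$ are coprime, so each is a square. This is impossible in degree $3$.
\end{proof}

Thus two words of weight $36$ share at most $12$ nodes. Suppose that $n$ of them lie in a word $w$. Cauchy--Schwarz gives $(36n)^2/|w|\le36n+12n(n-1)$, which is the Johnson bound
\begin{equation}\label{Johnson}
n\le\frac{2|w|}{108-|w|}.
\end{equation}

\begin{prop}\label{four}
Let $\cB$ be a set of at least two words of weight $36$. It cannot happen that every sum of two distinct members of $\cB$ is the sum of four different unordered pairs from $\cB$.
\end{prop}

\begin{proof}
Suppose otherwise, and write
\[u=v_1+v_2=v_3+v_4=v_5+v_6=v_7+v_8.\]
Let $\sigma_i$ and $Q_i$ belong to $v_i$. The eight $Q_i$ are pairwise coprime. So the four sections $\sigma_{2j-1}\sigma_{2j}$ of $\cF_u(2)$ are pairwise independent, and by (\ref{gram})(b) they lie in one pencil. Let $g$ be the quartic form $\sigma_1\sigma_2\sigma_3\sigma_4$. Then
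\begin{equation}\label{pencil}
Q_{2j-1}Q_{2j}=\alpha_j^2Q_1Q_2+2\alpha_j\beta_jg+\beta_j^2Q_3Q_4
\end{equation}
for four distinct points $(\alpha_j:\beta_j)$. By (\ref{gram})(a),
\begin{equation}\label{lF}
Q_1Q_2Q_3Q_4-g^2=\ell F,\qquad \ell\ne0.
\end{equation}

We claim that each $Q_i$ restricts on the plane $\Pi=\{\ell=0\}$ to a square $r_i^2$. If $\ell$ divides $Q_i$, take $r_i=0$; this happens for at most one $i$. Otherwise, for $i\le4$, intersect (\ref{lF}) with the surface $Q_i=0$. The cycle cut by $F$ is divisible by $2$, so the cycle cut by $\ell$ is too. For $i\ge5$, use the basis $\sigma_5\sigma_6,\sigma_7\sigma_8$ of the pencil, which changes $\ell$ only by a scalar.

Choose signs so that $g|_\Pi=r_1r_2r_3r_4$. Then (\ref{pencil}) gives
\[\pm r_{2j-1}r_{2j}=\alpha_jr_1r_2+\beta_jr_3r_4.\]
The determinant of the conic $\alpha r_1r_2+\beta r_3r_4$ is a cubic in $(\alpha,\beta)$ with four zeros. So all these conics are singular.

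We show that they are singular at a common point $o\in\Pi$. This is clear if one of $r_1,\dots,r_4$ is zero. If none is, then by Bertini's theorem either the four lines $r_i=0$ are concurrent, and we are done, or the conics have a common component. In the second case we may assume that $r_1$ is proportional to $r_3$. Apply the same reasoning to the word $v_1+v_3=v_2+v_4$. It has the same equation (\ref{lF}), and so the same plane and the same four lines. Either these are concurrent, or $r_1$ is also proportional to $r_2$ or $r_4$. But then three of them coincide, and again the four are concurrent.

For at least three values of $j$ we have $r_{2j-1}r_{2j}\ne0$, and for these both $Q_{2j-1}$ and $Q_{2j}$ vanish at $o$. By (\ref{pencil}), the forms $Q_1Q_2$, $g$ and $Q_3Q_4$ all have multiplicity at least $2$ at the point $o$ of $\PP^3$. So $\ell F$ has multiplicity at least $4$ there. This is impossible, since $S$ has only double points.
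\end{proof}

\section{Applying coding theory to septics}

We now prove (\ref{vanishing}), which says that $q=0$ for every nonzero word $w$. By (\ref{RR7}) this gives $|w|\le84$. Together with (\ref{gram}) and \S3, it completes the proof of (\ref{main})(a). The starting point is the one used by Beauville for quintics \cite{B} and by Jaffe for the weight $48$ on sextics \cite{J}: irregularity forces $w$ to contain smaller words.

Suppose that $q>0$. By (\ref{Beau}), $\dim N_w\ge3$. In particular $w$ is a disjoint union of two nonzero words, so $|w|=72$ or $|w|\ge84$. If $|w|=72$, there are three words of weight $36$ with sum zero, contrary to (\ref{pairs}). Since $S$ has at most $104$ nodes \cite{V}, we have $84\le|w|\le104$.

Let $N\subset N_w$ be a subcode of dimension $k+1$ containing $w$. Call the $2^k$ pairs $\{u,u+w\}$ in $N$ \emph{classes}. Let $\cB$ be the set of words of weight $36$ in $N$, and let $n=|\cB|$. These words lie in distinct classes.

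Let $a$ range over the $2^k$ characters $N\to\{\pm1\}$ with $a(w)=-1$. Each node $P\in w$ determines one of them, equal to $-1$ on the words containing $P$. Let $m(a)$ be the number of nodes that determine $a$, and put
\[z(a)=\sum_{v\in\cB}a(v),\qquad f(u)=\sum_am(a)a(u)=|w|-2|u|.\]
Sums without an index will be over $a$. By orthogonality,
\begin{equation}\label{Fourier}
\begin{gathered}
2^km(a)=\sum_{\rm classes}f(u)a(u),\qquad 2^k\sum m^2=\sum_{\rm classes}f(u)^2,\\
\sum z=0,\qquad\sum z^2=2^kn.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Weights 84, 88 and 92.}
Take $N=N_w$. By (\ref{gram}), each nontrivial class contains a word $v$ of weight $36$, so $n=2^k-1$. Put $e=(|w|-84)/4$. The word $v+w$ has weight $48+4e$, so $h^0(\cF_{v+w}(2))\ge2-e$. Multiplying by $\sigma_v$, we get $p\ge2-e$, and so $q\ge2$. Hence $k\ge4$ and $n\ge15$. But $n\le11$ by (\ref{Johnson}).

\medskip\noindent{\bf Weight 96.}
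Here $q\ge3$, and we take $k=6$. The nontrivial classes have weights $\{36,60\}$ or $\{48,48\}$. So $64m=96+24z$, and $z\equiv4\pmod8$. On the other hand $\sum z^2=64n$, and $n\le16$ by (\ref{Johnson}). Thus $n=16$ and $z^2$ is the constant $16$. For $u\ne0,w$ it follows that $\sum z(a)^2a(u)=0$. This says that $u$ and $u+w$ are sums of the same number of pairs from $\cB$.

The quadratic form $c$ of (\ref{quadratic}) descends to $N/\langle w\rangle\cong\FF_2^6$, and is nonzero on just the $16$ classes that meet $\cB$. So it is equivalent to $x_1x_2$, and these classes form a coset of a $4$-dimensional subspace. Each nonzero class in this subspace is the sum of eight unordered pairs of them. Each of its two words is therefore the sum of four pairs from $\cB$. This contradicts (\ref{four}).

\medskip\noindent{\bf Weight 100.}
Take $N=N_w$, so that $k\ge2q\ge8$. The nontrivial classes have weights $\{36,64\}$ or $\{48,52\}$. By (\ref{Fourier}),
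\[100^2+16(2^k-1)+768n=2^k\sum m^2\ge100\cdot2^k.\]
If $k\ge9$, this gives $n\ge43$, whereas $n\le25$ by (\ref{Johnson}). Hence $k=8$, $q=4$, $p=0$, and
\[\sum m(m-1)=3n-45,\qquad 15\le n\le25.\]
No three members of $\cB$ have sum $0$, by (\ref{pairs}). No three have sum $w$, since the product of their sections would contradict $p=0$. Therefore $\sum z^3=0$. We also have
\[\sum mz=28n,\qquad \sum mz^2=\sum_{v,v'\in\cB}f(v+v')\le100n+4n(n-1).\]

Put $\psi(a)=\frac18\sum_{\rm classes}(-1)^{c(u)}a(u)$. This is well defined, because $c(u+w)=c(u)+1$. The difference $f(u)-4(-1)^{c(u)}$ equals $96$, $32$ and $0$ on words of weight $0$, $36$ and $48$ respectively. So (\ref{Fourier}) and orthogonality give
\[z=8m-3-\psi,\qquad\sum\psi=32,\qquad\sum\psi^2=1024,\qquad\sum m\psi=140-4n.\]
Apply the fact recalled after (\ref{quadratic}) to a complement of $\langle w\rangle$ in $N$. It shows that $\psi$ takes values in $\{0,\pm\lambda\}$ for some $\lambda\in\{2,4,8,16,32\}$, and that $\psi$ never vanishes if $\lambda=2$. In particular $\sum\psi^3=32\lambda^2$.

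Suppose that $\lambda\le4$. We use the identity
\[z^3=-(3+\psi)^3+m(152-48\psi+24\psi^2)+64m(m-1)(8m-1-3\psi).\]
Its last term is at least $192m(m-1)$. Summing over $a$, we find
\[0\ge768n-17152-32\lambda^2+24\sum m\psi^2.\]
If $\lambda=2$, then $\sum m\psi^2=400$, and so $n\le10$. If $\lambda=4$, then $\sum m\psi^2\ge4(140-4n)$, and so $n\le11$. Both contradict $n\ge15$.

Now suppose that $\lambda\ge8$, so that $z\equiv5\pmod8$. Each term of
\[\sum(z+3)(z-5)(z-13)=-3840(n-13)\]
is divisible by $6\cdot8^3=3072$. So $n\equiv1\pmod4$. Next,
\[0\le\sum m(z-5)(z-13)\le4n^2-408n+6500,\]
which excludes $n=21$ and $n=25$. Thus $n=17$. Since $|z|\le n$, we have $z\in\{-11,-3,5,13\}$. Hence
\[0\le\sum(z+11)(z+3)(z-5)=256(9n-165),\]
which is false.

\medskip\noindent{\bf Weight 104.}
Here $q\ge5$, and we take $k=10$. The form $c$ descends to $N/\langle w\rangle\cong\FF_2^{10}$, so the number $\zeta$ of its zeros there is divisible by $16$. Its nontrivial zeros are the classes of weights $\{48,56\}$, on which $f^2=64$. The other nontrivial classes have weights $\{36,68\}$ or $\{52,52\}$, and on them $1024$ divides $f^2$. By (\ref{Fourier}),
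\[104^2+64(\zeta-1)\equiv0\pmod{1024}.\]
This says that $\zeta\equiv8\pmod{16}$, a contradiction. The proof of (\ref{vanishing}) is complete. \qed

\section{Words of weight 168 on an octic}

{\bf From here on, $s=8$.} Weights are divisible by $8$, and $S$ has at most $174$ nodes \cite{M}. So the upper bound in (\ref{main})(b) amounts to excluding the weight $168$. Suppose that $|w|=168$. We show that $X=X_w$ has many $1$-forms, and then transfer them to a sheaf on $\PP^3$.

We have $K_X=4H$, and the Euler number of $X$ is $2\cdot304-3\cdot168=104$. The covering involution has $168$ fixed points. So the anti-invariant cohomology has Euler characteristic $(104-168)/2=-32$. It contains all of $H^1$ and $H^3$, and its part in degree $2$ has dimension at least $2p$. By (\ref{RR}), $p=q-6$. Hence $4q-32\ge2q-12$. Thus $U=H^0(\Omega^1_X)$ has dimension $q\ge10$.

\begin{lemma}\label{isotropic}
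A subspace of $U$ on which the wedge product vanishes has dimension at most $2$.
\end{lemma}

\begin{proof}
Otherwise, by the theorem of Castelnuovo and de Franchis, $X$ is fibered over a curve of genus at least $3$. Let a general fiber have degree $d$ with respect to $H$. By adjunction its genus is $2d+1$. It maps to its image in $S$ birationally, or as an unramified double cover. In either case the image has some degree $d'\le d$ and geometric genus $2d'+1$. From $2d'+1\le\binom{d'-1}2$ we get $d\ge7$. The Euler number of $X$ is at least the product of those of the base and the fiber. So $104\ge4\cdot4d\ge112$, which is absurd.
\end{proof}

The wedge product of two elements of $U$ is an invariant $2$-form, that is, a quartic form. We obtain a skew $q\times q$ matrix $\gamma$ of quartics. It is nonzero by (\ref{isotropic}), and so has rank $2$ at a general point of $S$.

\begin{lemma}
The matrix $\gamma$ has rank $2$ at a general point of $\PP^3$.
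\end{lemma}

\begin{proof}
Since $\gamma$ has rank $2$ along $S$, its $6\times6$ Pfaffians are divisible by $F^2$. They have degree $12$, so they vanish. Its $4\times4$ Pfaffians are constant multiples of $F$. If the general rank were $4$, these would be the Pl\"ucker coordinates of the kernel, which would be a fixed subspace of dimension $q-4>0$. A nonzero form in that subspace would be pointwise proportional to every element of $U$. Then $\gamma=0$, a contradiction.
\end{proof}

Let $\cG$ be the double dual of the image of $\gamma:U\otimes\cO_{\PP^3}\to U^*\otimes\cO_{\PP^3}(4)$. It is reflexive of rank $2$, and is generated by $U$ outside a set of codimension $2$. Its determinant is $\cO(e)$ with $e\le4$, because the Pl\"ucker coordinates of this quotient of $U$ are the entries of $\gamma$ divided by their common factor. Let $\cG_0$ be the largest subsheaf of $\cG$ that agrees with the image of $\gamma$ outside a finite set. Then $\cG/\cG_0$ is zero or purely one-dimensional. Let $\beta\ge0$ be its multiplicity.

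On the smooth locus of $S$ there is an evaluation map $U\otimes\cO_S\to\Omega^1_S\otimes\cF_w$. At a general point it has the same kernel as $\gamma$. Its target is torsion-free, so outside a finite set it factors through $\cG_0|_S$. Holomorphic forms extend across points, and across the exceptional curves of nodes. So every section of $\cG_0$ gives an element of $U$. If this element is zero, the section vanishes along $S$. It is then zero, since $\cG$ is generically generated by its sections and so has no line subsheaf of degree greater than $e$. Thus $H^0(\cG_0)=U$. By (\ref{isotropic}),
\begin{equation}\label{rankone}
\text{no subsheaf of $\cG_0$ of rank one has three independent sections.}
\end{equation}
In particular $H^0(\cG_0(-1))=0$, so $U$ restricts injectively to a general plane $\Pi$.

A general element of $U$ gives exact sequences
\[0\to\cO\to\cG\to\cI_\Gamma(e)\to0,\qquad 0\to\cO_\Pi\to\cG_0|_\Pi\to\cI_Z(e)\to0.\]
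Here $\Gamma$ is a curve, possibly empty, of degree $\delta=c_2(\cG)$, and $Z\supset\Gamma\cap\Pi$ has length $\delta+\beta$. The sheaf $\cI_Z(e)$ is globally generated, and has at least $9$ independent sections. In particular, $Z$ has no collinear subscheme of length $5$. A scheme of length at most $7$ with this property imposes independent conditions on curves of each degree $\ge3$ (\cite{BGI} Lemma 34). It follows that
\[e=3\ \text{ and }\ \delta+\beta\le1,\qquad\text{or}\qquad e=4\ \text{ and }\ \delta+\beta\le6.\]

We claim that $H^0(\cG(-2))=0$. If not, $\cG$ has a saturated subsheaf $\cO(k)$ with $k\ge2$. By (\ref{rankone}), the induced map $U\to H^0(\cO(e-k))$ has rank at least $8$. So $e=4$ and $k=2$, whence $\delta\ge4$ and $\beta\le2$. Then $\cG/\cG_0$ is annihilated by the ideal of a conic, or by the product of the ideals of two lines, which may coincide. Either ideal contains three independent quadrics. Their products with a section of $\cG(-2)$ contradict (\ref{rankone}).

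So $\Gamma$ is nonempty and lies on no surface of degree $e-2$. This rules out $e=3$, where $\Gamma$ would be a line. Hence $e=4$. By (\cite{H} 2.6, 4.1),
\[0\le c_3(\cG)=2p_a(\Gamma)-2+\delta(4-e),\]
so $p_a(\Gamma)\ge1$. Since $H^1(\Pi,\cI_{\Gamma\cap\Pi}(t))=0$ for $t\ge3$, descending induction gives $H^2(\cI_\Gamma(t))=0$ for $t\ge2$. Therefore
\[h^0(\cI_\Gamma(t))\ge\binom{t+3}3-\delta t\qquad(t\ge2).\]
Taking $t=2$ gives $\delta\ge5$. Taking $t=3$ gives $h^0(\cG(-1))\ge20-3\delta>0$, so $\cG\ne\cG_0$. The only possibility left is $\delta=5$, $\beta=1$, with $h^0(\cG(-1))\ge5$.

In that case $\cG/\cG_0$ is annihilated by the ideal $(x,y)$ of a line. For $\sigma\in H^0(\cG(-1))$, the sections $x\sigma$ and $y\sigma$ are holomorphic $1$-forms on $X$, and so are closed. Differentiating $x\sigma=(x/y)\,y\sigma$ gives $d(x/y)\wedge y\sigma=0$. So the forms $y\sigma$ are all pointwise proportional, contrary to (\ref{isotropic}). There is no word of weight $168$. \qed

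\section{Words of weight 136, 144 and 160 on an octic}

For the two larger weights we use B.~Segre's device of squaring the coordinates.

\begin{lemma}\label{segre}
Let $Y=\{G(y_0,\dots,y_3)=0\}$ be a quartic whose singularities are $12$ nodes, none on a coordinate plane. Assume that $Y$ misses the vertices of the coordinate tetrahedron and is transverse to its edges. Assume that the plane $y_i=0$ cuts $Y$ in two smooth curves $R_i,R_i'$ that meet transversally, and that $R_0,\dots,R_3$ are disjoint and have the same degree $d\in\{1,2\}$. Then the singularities of the octic $G(x_0^2,\dots,x_3^2)=0$ form an even set of $96+16d(4-d)$ nodes.
\end{lemma}

\begin{proof}
The octic $S$ has eight nodes over each node of $Y$. At a point of $R_i\cap R_i'$, there are local coordinates $a,b$ on $Y$ with $R_i=\{a=0\}$ and $y_i=ab$. Over it $S$ has four nodes, with equation $x_i^2=ab$. By the transversality assumptions, $S$ is smooth elsewhere.

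The resolution of $Y$ is a K3 surface. On it, the exceptional curves and the $R_i$ are sixteen disjoint smooth rational curves. By Nikulin \cite{N}, their sum is divisible by $2$. Pull back the resulting double cover to $S$ and normalize. Each $R_i$ pulls back to twice a divisor, so the new cover is unramified over the smooth locus. It is branched at the first $96$ nodes. It is also branched at the others, since $a$ is not a square on $x_i^2=ab$.
\end{proof}

Octics with $160$ nodes go back to Kreiss and Gallarati. What matters in the next statement is that all the nodes together are even.

\begin{prop}
The singularities of the surface
\[\sum_ix_i^8-\sum_{i<j}x_i^4x_j^4-6x_0^2x_1^2x_2^2x_3^2=0\]
form an even set of $160$ nodes.
\end{prop}

\begin{proof}
Let $G=\sum y_i^4-\sum_{i<j}y_i^2y_j^2-6P$, where $P=y_0y_1y_2y_3$, and put $\Sigma=\sum y_i^2$. The equation $y_i\,\partial G/\partial y_i=0$ says that $y_i^2$ is a root of $3t^2-\Sigma t-3P$.

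Consider a singular point. If $P=0$, then exactly three coordinates are nonzero, and the derivative in the fourth does not vanish. So $P\ne0$. The four $y_i^2$ are not all equal, since $y_i^2=1$ would give $P=-1/3$. Nor are exactly three equal, since the sum of the roots is $\Sigma/3$ and the fourth would be zero. So they are equal in pairs, and then $\Sigma=0$. Up to order and scale, $(y_i^2)=(1,1,-1,-1)$ and $P=1$. This gives $12$ points. At each, the matrix $(y_iy_j\,\partial^2G/\partial y_i\partial y_j)$ has eigenvalues $0,8,24,24$, so they are nodes.

Let $\omega$ be a primitive cube root of unity. On $y_3=0$ we have
\[G=(y_0^2+\omega y_1^2+\omega^2y_2^2)(y_0^2+\omega^2y_1^2+\omega y_2^2).\]
These smooth conics meet at the four points $(\pm1:\pm1:1)$. On the edge $y_2=y_3=0$, the form $G=y_0^4-y_0^2y_1^2+y_1^4$ has distinct roots, none at a vertex.

The orbit of the first conic under even permutations of the coordinates consists of four conics, one in each coordinate plane. Those in $y_3=0$ and $y_2=0$ meet the common edge where $y_0^2+\omega y_1^2=0$ and $y_1^2+\omega y_0^2=0$ respectively. So they are disjoint, and by symmetry all four are. Apply (\ref{segre}) with $d=2$.
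\end{proof}

\begin{prop}
There is an octic whose singularities form an even set of $144$ nodes.
\end{prop}

\begin{proof}
Let $A$ be an abelian surface of Picard number one, with a symmetric ample line bundle $L$ of type $(1,6)$. The signs by which $-1$ acts on the fibers of $L$ over $A[2]$ are given by a quadratic form whose polar form has rank $2$. After tensoring with a line bundle of order at most $2$, we may assume that the sign is negative at exactly four points. Blow up $A[2]$, and let $E_1,\dots,E_4$ be the curves over these four points. Then $L-E_1-\dots-E_4$ descends to a line bundle $h$ on the Kummer surface. We have $h^2=4$, and $h$ has degree $1$ on four of the sixteen rational curves and degree $0$ on the rest.

Any other irreducible curve $D$ pulls back to a class $aL-\sum m_iE_i$ with $a\ge1$. Since $2D^2=12a^2-\sum m_i^2$, Cauchy--Schwarz gives
\[h\cdot D=6a-\tfrac12(m_1+\dots+m_4)\ge6a-\sqrt{12a^2-2D^2}.\]
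This is positive, because $D^2\ge-2$, and it exceeds $2$ if $D^2=0$. So $h$ is nef, and no elliptic curve has degree at most $2$. By Saint-Donat \cite{SD}, $|h|$ maps the Kummer surface birationally onto a normal quartic $Y$, contracting just the twelve curves of degree $0$. Thus $Y$ has $12$ nodes and four disjoint lines that avoid them.

Take a general plane through each line. The pencil residual to a line has no base points. So by Bertini's theorem the plane misses the nodes, and its residual cubic is smooth and transverse to the line. The intersection of two of the planes is a general line through a smooth point of the first plane section, so it is transverse to $Y$. A third plane meets this line in a general point, which is not on $Y$. The fourth plane misses that point. So the planes form a tetrahedron to which (\ref{segre}) applies with $d=1$.
\end{proof}

Our last surface comes from a curve of genus three, as do the $56$-nodal sextics of van Geemen and Zhao \cite{GZ}. Here the curve is hyperelliptic.

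\begin{prop}
There is an octic whose singularities form an even set of $136$ nodes.
\end{prop}

\begin{proof}
Let $B$ be a hyperelliptic curve of genus $3$, with involution $\iota$, and let $T=\Sym^2(B)/\iota$. Then $T$ is a double plane $a^2=L_1\cdots L_8$, where the $L_i=0$ are eight tangent lines of a smooth conic $Q=0$. We can write $L_1\cdots L_8=K^2-QG$, with $K$ a quartic and $G$ a sextic. The surface $T$ is smooth over the conic, so $K$ and $G$ have no common zero on it. For a suitable sign of $K$, the double cover $\Sym^2(B)\to T$ is branched at the $28$ nodes of $T$ and along the curve $Q=a-K=0$.

Regard these as forms on $\PP^3$. Let $R$ and $M$ be general quadratic forms in four variables, put $A=K+R^2+QM$, and define $S$ by
\[F=A^2-L_1\cdots L_8=R^2(A+K)+Qh,\qquad h=M(A+K)+G.\]
The vertex of the cone $Q=0$ is not on $S$, so $a=A$ defines a map $S\to T$ of degree $4$.

Off the cone, the value of $A$ at any point varies freely with $M$. So by generic smoothness, $S$ is smooth there except for four nodes over each node of $T$. At these $112$ points the map $S\to T$ is a local isomorphism.

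On the cone, $F=R^2(R^2+2K)$. Where $R\ne0$, the curve $R^2+2K=0$ on the cone is smooth, because rescaling $R$ makes it a general level set of $K/R^2$. So $S$ is smooth there. Along the smooth quartic curve $Z=\{Q=R=0\}$, the surface is singular just where $h=2MK+G$ vanishes. By Bertini's theorem this happens at $24$ distinct points, and $K\ne0$ at each. There $Q,R,h$ are local coordinates, so these points are nodes, and $Q$ is not a local square on $S$.

The branch curve in $T$ pulls back to $2Z$, and near the images of the $24$ points its equation is $Q$. Hence the normalized pullback of $\Sym^2(B)\to T$ is a double cover of $S$ branched exactly at the $112+24$ nodes.
\end{proof}

This completes the proof of (\ref{main})(b).

\end{document}
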